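# Which groups are intrinsic symmetry groups of links?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Whitten asked which groups of permutations, reversals and mirrorings of components are the symmetry groups of links in $S^3$. We solve the orientation-preserving problem for every number of components, and the full problem for two components. It follows that every subgroup of the Whitten group $\Gamma_n$ occurs if and only if $n\le2$, and every subgroup of $S_n$ occurs if and only if $n\le4$. We also list the primitive groups that occur, and show that the possible groups of reversals are the cycle spaces of graphs with no $K_4$ minor.

## 1. Introduction

Let $B_n=\{\pm1\}^n\rtimes S_n$ be the group of signed permutations, and let $\Gamma_n=\{\pm1\}\times B_n$ be the Whitten group. A *symmetry* of an oriented, labelled $n$-component link $L$ is a diffeomorphism of $(S^3,L)$. It determines an element $(\epsilon_0,(\epsilon_1,\dots,\epsilon_n)\pi)$ of $\Gamma_n$, which records its degree, its effect on the orientations of the components, and the permutation of the components. These elements form the *intrinsic symmetry group* $\Sigma(L)$.

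Let $\Sigma^+(L)\le B_n$ be the subgroup with $\epsilon_0=1$. Let $S(L)$ be its image in $S_n$, and put $\mathrm{Inv}(L)=\Sigma^+(L)\cap\{\pm1\}^n$. Groups are always considered up to relabelling and reorienting.

### Previous results

The question of which subgroups occur is due to Fox and Whitten [Wh]. The best earlier results I know are these.

- For $n=1$, all five subgroups occur.
- For $n=2$ there are 27 conjugacy classes. Cantarella, Cornish, Mastin and Parsley [CCMP] realized 21 by prime nonsplit links. Budney realized $\Gamma_2$ by a nonsplit link. The other five are listed as open in [L, §4], although three of those are easily realized by split links.
- Livingston [L] found the first groups that do not occur: $S(L)\ne A_n$ for $n\ge6$. He also gives Dunfield's example with $S(L)=A_4$.

### The groups in the classification

Write $B_X$ for the signed permutations of a finite set $X$, and $\epsilon_x(g)$ for the sign with which $g$ carries $x$ to $gx$.

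A *rooted group* is a subgroup $P\le\{\pm1\}\times B_Y$ with $Y\neq\emptyset$. The first coordinate is the *root sign*. For example, the stabilizer in $\Sigma^+(L)$ of a component $A$ is a rooted group with root $A$. Put
$$R_k=\{(e,(e,\dots,e)\pi): e=\pm1,\ \pi\in S_k\}.$$

**Substitution.** Let $G\le B_X$, let $O\subset X$, and let $P$ be a rooted group on $Y$. The group $G\circ_OP$ acts on $(X\setminus O)\sqcup(O\times Y)$. An element is given by some $g\in G$ with $gO=O$, together with elements $p_x\in P$ of root sign $\epsilon_x(g)$ for $x\in O$. It acts as $g$ on $X\setminus O$, and maps $\{x\}\times Y$ to $\{gx\}\times Y$ by $p_x$.

**Spherical groups.** Let $F<SO(4)$ be finite; these groups are listed in [CS]. An *axis* of $F$ is a great circle fixed pointwise by a nontrivial element. An involution of $F$ is *simple* if it has an axis that no other nontrivial element fixes pointwise.

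An *$F$-datum* consists of a finite $F$-invariant set $\mathcal A$ of disjoint great circles and a finite list $\mathcal H$ of pairs $(H,\chi)$, with repetitions allowed. Here $H\le F$, and $\chi:H\to\{\pm1\}$ is a homomorphism. Each pair is of one of two kinds:

- *cyclic:* $H$ is cyclic and $\chi=1$;
- *dihedral:* $H=\langle s,t\rangle$ and $\chi(s)=\chi(t)=-1$, where $s,t$ are simple involutions, possibly equal, whose axes are not in $\mathcal A$.

The group $F$ acts by signed permutations on the circles of $\mathcal A$. It also acts by signed permutations on each $F/H$, through the representation induced from $\chi$. The *group of the datum* is the image of $F$ in the sum of these actions. We call it *spherical* if the datum is one of the following:

- *flexible:* $\mathcal H$ is nonempty;
- *rigid:* $\mathcal H$ is empty, every circle of $\mathcal A$ is an axis, and $F$ is the whole stabilizer of $\mathcal A$ in $SO(4)$.

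A *rooted spherical group* is the group of a flexible datum, with an $F$-invariant circle of $\mathcal A$ as root.

A group is *constructible* if it is obtained from a spherical group by finitely many substitutions of groups $R_k$ and rooted spherical groups. Reorienting between steps is allowed.

### New results

**Theorem 1.** For $G\le B_n$ the following are equivalent.

1. $G=\Sigma^+(L)$ for a nonsplit link $L$.
2. $G$ is constructible.
3. $G=\Sigma(L)$ for a prime nonsplit link $L$.

The groups $\Sigma^+(L)$ of arbitrary links are exactly the products $\prod_i G_i\wr S_{k_i}$ with each $G_i$ constructible. The groups $S(L)$ are the images of these products in $S_n$.

**Theorem 2.** Every subgroup of $\Gamma_2$ is $\Sigma(L)$ for a prime nonsplit link $L$.

**Theorem 3.**

(a) The primitive groups of the form $S(L)$ are exactly: $S_n$ on $n$ points; the cyclic and dihedral groups of prime degree; $A_4$ on 4 points; and $A_5$ on 6 or 10 points.

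(b) Every subgroup of $S_n$ is some $S(L)$ if and only if $n\le4$.

(c) Every subgroup of $\Gamma_n$ is some $\Sigma(L)$ if and only if $n\le2$. For $n\ge3$, the Weyl group $W(D_n)=\{g\in B_n:\prod\epsilon_i=1\}$ is not $\Sigma^+(L)$ for any $L$.

**Theorem 4.** A subgroup of $\{\pm1\}^n=\mathbb F_2^n$ is $\mathrm{Inv}(L)$ for some link if and only if it is the cycle space of a graph with $n$ edges and no $K_4$ minor. Loops and multiple edges are allowed.

For $n\ge3$ we do not classify the groups $\Sigma(L)$ that contain mirror symmetries.

### Method

We follow the strategy by which Flapan and Fletcher [FF] classified the achirally embeddable complete multipartite graphs. One re-embeds so that the symmetries have finite order, reads off the constraints imposed by the fixed sets, and realizes the remaining orbit patterns by equivariant embedding. We apply this to each JSJ piece of a link exterior.

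Livingston [L] already used Budney's re-embedding [B] and finite subgroups of $SO(4)$ to exclude $A_n$. The main new steps are the realization of a flexible datum with no extra symmetry (Proposition 5.1) and the treatment of links made entirely of axes (Lemma 4.1 and Proposition 5.2).

## 2. Standard tools

Everything is smooth. Let $T\subset S^3$ be a torus, with its two sides called *near* and *far*. Its meridian $\mu$ generates the kernel of the map from $H_1(T)$ to the homology of the far side. Its longitude $\lambda$ does the same for the near side. Normalize $\mu\cdot\lambda=1$. There are then two choices $\pm(\mu,\lambda)$, which we call *frames*.

Orientation-preserving diffeomorphisms of $S^3$ that respect sides take frames to frames. If the far side is a tubular neighbourhood of a knot, a frame amounts to an orientation of the knot. Diffeomorphisms of a torus that agree on homology are isotopic, so maps of adjacent pieces that agree on frames can be glued.

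We use the following results.

**(F1) JSJ decomposition** (see [B]). The exterior of a nonsplit link splits along tori into hyperbolic and Seifert pieces, uniquely up to isotopy. The dual graph is a tree. Suppose irreducible manifolds with incompressible toral boundary are glued along tori, with a hyperbolic piece on at least one side of each torus. Then the result is irreducible, and its pieces are those of the parts, ignoring collars. An essential annulus can be isotoped into a Seifert piece. Hence a nonsplit link is prime if every component is a cusp of a hyperbolic piece.

**(F2) Re-embedding** [B, §2]. A compact connected $M\subset S^3$ with toral boundary is the exterior of a link $\Lambda_M\subset S^3$ with the same meridians and longitudes. The boundary tori whose far sides are nontrivial knot exteriors correspond to an unlink in $\Lambda_M$.

**(F3) Finite actions.** A hyperbolic link exterior has finite isometry group, and every diffeomorphism is isotopic to an isometry (Mostow–Prasad, Waldhausen). A finite group acting on it preserves a hyperbolic metric [DL, Theorem 5.5]. A finite action preserving meridian slopes extends over the filling solid tori, preserving their cores. The extension is unique up to conjugation by a diffeomorphism that is the identity on the exterior. Every finite action on $S^3$ is conjugate to an orthogonal one [DL, Theorem E].

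**(F4) De Rham's theorem** [dR]. Smoothly conjugate finite-order rotations of a sphere are linearly conjugate. By character theory, smoothly conjugate representations of a finite group in $SO(4)$ are therefore conjugate in $O(4)$.

**(F5) Equivariant surfaces.** Let a finite group $F$ act on a link exterior. If the boundary is compressible, there is a compressing disc $D$ such that every $fD$ equals $D$ or is disjoint from it [MY]. If the exterior is irreducible, the JSJ tori can be chosen $F$-invariant [MS].

A *Young subgroup* is the product of the symmetric groups on the parts of a partition. For such a group $Y$, write $\pm Y$ for the group generated by $Y$ and the reversal of all points.

**Lemma 2.1.** A link $\Lambda$ with Seifert exterior can be oriented so that its nonzero linking numbers all have the same sign and $\Sigma^+(\Lambda)=\pm Y$ for a Young subgroup $Y$.

*Proof.* By Burde and Murasugi (see [B, §3]), there are two possibilities. Either $\Lambda$ is a key chain, that is, an unknot with some of its meridians, or it is a union of orbits of an action $(z,w)\mapsto(t^pz,t^qw)$ with $p,q$ coprime and nonzero.

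In both cases the stated orientation exists, and the graph of nonzero linking numbers is connected. So an orientation-preserving symmetry preserves all orientations or reverses all. A half-turn reverses all. It remains to find $S(\Lambda)$, and we may assume there are at least three components.

In a key chain, the meridians can be permuted arbitrarily and the other component is fixed. In the second case, the free orbits can be permuted arbitrarily, and there are at most two other components. Two free orbits link $|pq|$ times, and any other pair links fewer times. So if there are at least two free orbits, their union is invariant and $S(\Lambda)$ is a Young subgroup. Otherwise there are three components, with distinct absolute linking numbers $1,|p|,|q|$, and $S(\Lambda)=1$. ∎

## 3. Links invariant under a finite group

Let $F<SO(4)$ be finite. Let $\mathbb T$ be the group of diagonal unitary maps of $\mathbb C^2$, and let $c(z,w)=(\bar z,\bar w)$. Every element of $\mathbb Tc$ is a half-turn.

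**Lemma 3.1.**

(a) Every $F$-datum comes from an $F$-invariant link containing $\mathcal A$. Each pair $(H,\chi)$ corresponds to an orbit of components with stabilizer $H$ and orientation character $\chi$.

(b) Every $F$-invariant link gives an $F$-datum, in which $\mathcal A$ is the set of components that are axes.

(c) The stabilizer $H$ of a component is conjugate to a subgroup of $\mathbb T\rtimes\langle c\rangle$, with $H\cap\mathbb T$ the subgroup preserving the orientation of that component.

(d) If an $F$-invariant link has an invariant component $A$ and at least one other component, then $F$ induces a rooted spherical group with root $A$.

*Proof.* (a) Let $U$ be the complement of $\mathcal A$ and of all axes. It is connected, and $F$ acts freely on it.

For a cyclic pair with $H=\langle g\rangle$, choose a path $\alpha$ in $U$ from a point $x$ to $gx$ that projects to a smooth simple closed curve in $U/F$.

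For a dihedral pair, choose points on the axes of $s$ and $t$ that lie in different $F$-orbits, on no other axis, and off $\mathcal A$. Their stabilizers are $\langle s\rangle$ and $\langle t\rangle$. Join them by an arc $\alpha$ whose interior lies in $U$ and embeds in $U/F$. Let it leave the two axes along perpendicular geodesics.

In both cases $F\alpha$ is a link. Its component $H\alpha$ has stabilizer $H$ and orientation character $\chi$. General position in $U/F$ makes the links for different pairs disjoint.

(b) Let $K$ be a component that is not an axis. Its stabilizer $H$ acts faithfully on $K$. So either $H$ is cyclic and preserves the orientation of $K$, or it is generated by two reflections $s,t$ of $K$, possibly equal. In the second case the axis of $s$ meets $K$ at a point $x$, so it is not a component. An element fixing that axis pointwise fixes $x$. It therefore lies in $H$ and equals $1$ or $s$. The same applies to $t$.

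(c) The stabilizer of a great circle in $SO(4)$ is conjugate to $\mathbb T\rtimes\langle c\rangle$. A cyclic group is conjugate into $\mathbb T$. In the dihedral case, the principal vectors of the fixed planes of $s$ and $t$ split $\mathbb R^4$ into two orthogonal planes. Both $s$ and $t$ act on each of these planes as reflections.

(d) Put $F$ in the form given by (c) for $A$. The circles $Z_1=\{w=0\}$ and $Z_2=\{z=0\}$ are invariant, with the same orientation character as $A$. The axis of an element outside $\mathbb T$ crosses $A$. So only $Z_1$ and $Z_2$ can be both axes and components.

Suppose all components other than $A$ are axes. Then the rooted group is trivial or is generated by the reversal of all points. It comes from the group $F_0=1$ or $\langle c\rangle$, with $\mathcal A=\{Z_1\}$ and one or two pairs $(F_0,\chi)$.

Now suppose some component other than $A$ is not an axis, and take the datum from (b). If $\mathcal A$ contains some $Z_i$, then taking $Z_i$ as the root in place of $A$ gives the same rooted group, and we are done.

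If $\mathcal A$ is empty, then $F\cap\mathbb T$ is cyclic. It contains at most one of the involutions $(z,-w)$ and $(-z,w)$, so some $Z_i$ is not the axis of an involution of $F$. Delete the pair belonging to $A$ and put $\mathcal A=\{Z_i\}$. ∎

## 4. The group of a nonsplit link is constructible

Call a rooted group *constructible* if it is obtained from $R_1$ by substituting groups $R_k$ and rooted spherical groups at non-root points. Substitution is associative:
$$G\circ_O(P\circ_{O'}Q)=(G\circ_OP)\circ_{O\times O'}Q.$$
So substituting a constructible rooted group preserves constructibility.

Both subgroups of $B_1$ are spherical, which settles the case of knots. The trivial rooted group on one point is rooted spherical. Substituting $R_1$ along $O$ passes to the stabilizer of $O$, and substituting the trivial rooted group also forces the signs on $O$ to be $+1$. Starting from $R_k$, we see that the groups $Y$ and $\pm Y$, with $Y$ Young, are constructible. This holds both without a root and with a fixed point as root.

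Let $L$ be nonsplit with $n\ge2$ components. In its JSJ tree, take the subtree spanned by the pieces adjacent to $L$. If the centre of this subtree is a vertex, let $M_0$ be that piece. If it is an edge, let $M_0$ be a collar of that torus, regarded as a Hopf link exterior. Every symmetry can be isotoped to preserve $M_0$.

For each JSJ torus or boundary torus $T$, let $V_T$ be the side away from $M_0$. Call $T$ *live* if $V_T$ meets $L$, and *dead* otherwise. If $T$ is dead, then $V_T$ is a nontrivial knot exterior.

If $T$ is live, call the pair $(V_T,L\cap V_T)$ a *branch*. An isomorphism of branches is an orientation-preserving diffeomorphism of pairs taking frames to frames. The automorphisms of a branch induce a rooted group $P_T$, whose root sign is the action on the frames of $T$. If $V_T$ is a tubular neighbourhood of a component, then $P_T=R_1$.

Let $M$ be either $M_0$ or the piece of a branch adjacent to its boundary $T$. In the second case, call $T$ the *parent* torus. The other live boundary tori of $M$ are its *children*. Consider the orientation-preserving diffeomorphisms of $M$ that take frames to frames, preserve the parent, and extend over the knot exteriors at the dead boundary tori. They induce a group $G_M$ of signed permutations of the children, which is rooted if $M$ has a parent.

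Sort the children into classes $O_1,\dots,O_r$ according to the isomorphism type of their branches. Identify each branch in $O_i$ with one model, with rooted group $P_i$. Use these identifications to choose frames, labels and orientations. Restricting diffeomorphisms to $M$ and the branches, and conversely gluing them, shows that
$$G_M\circ_{O_1}P_1\cdots\circ_{O_r}P_r=\begin{cases}\Sigma^+(L)&\text{if }M=M_0,\\ P_T&\text{if }M\text{ has parent }T.\end{cases}\tag{1}$$
By induction on the tree, the implication (1)⇒(2) of Theorem 1 follows from the next lemma.

**Lemma 4.1.** If $M$ is Seifert, then $G_M$ is $Y$ or $\pm Y$ for a Young subgroup $Y$. If $M$ is hyperbolic, then $G_M$ is spherical or rooted spherical.

*Proof.* In the Seifert case, apply Lemma 2.1 to $\Lambda_M$. Requiring the parent and the set of dead tori to be preserved refines the partition. Whether an element then extends over the knot exteriors depends only on its global sign and on its permutation of the dead tori. This gives the claim.

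In the hyperbolic case, the isometries among the diffeomorphisms defining $G_M$ form a finite group $F$, and $F$ induces all of $G_M$. By (F3) we may assume that $F<SO(4)$ and that it preserves $\Lambda_M$.

Write $\Lambda_M=\Lambda\cup J$, where $J$ corresponds to the dead tori. If $M$ has a parent, apply Lemma 3.1(d) to $\Lambda$. If $M=M_0$ and some component of $\Lambda$ is not an axis, Lemma 3.1(b) gives a flexible datum.

Suppose finally that $M=M_0$ and every component of $\Lambda$ is an axis. We claim that $J$ is empty. If not, $J$ is an unlink by (F2), so its exterior has a compressing disc $D$ as in (F5).

Let $x\in D\cap\Lambda$, and let $\rho\ne1$ in $F$ fix the component through $x$ pointwise. Then $\rho D=D$, and $\rho$ has no fixed point on $\partial D$. The stabilizer of $D$ acts faithfully on $D$, so this action is conjugate to that of a subgroup of $O(2)$. Under this conjugacy $\rho$ is a rotation and $x$ is the centre. Thus $D$ meets $\Lambda$ in at most one point, and transversely.

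It follows that $D$ gives either a compressing disc for $M$ or an essential annulus between two boundary tori of $M$. Both contradict hyperbolicity, so $J$ is empty.

Hence $F$ induces all of $\Sigma^+(\Lambda)$. The stabilizer of $\Lambda$ in $SO(4)$ contains $F$, so it induces the same group. This stabilizer is compact, and it is finite because a hyperbolic link exterior has no nontrivial circle action. So $G_M$ comes from a rigid datum. ∎

## 5. Realization

### Flexible data

We use Milnor's invariant $\bar\mu(K,C,J)$ of an ordered oriented three-component link [Mi]. It is defined modulo the greatest common divisor of the three linking numbers, and it changes sign when a component is reversed. If $J$ represents $\mu_K^a[\mu_K,\mu_C]^j$ in the complement of $K\cup C$, where $\mu_K,\mu_C$ are meridians, then $\bar\mu(K,C,J)\equiv j$.

**Proposition 5.1.** The group $G$ of a flexible datum is $\Sigma^+(L')$ for a nonsplit link $L'$ with a hyperbolic JSJ piece. The components of $L'$ corresponding to $\mathcal A$ are unknotted.

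*Proof.* Let $L$ be the link of Lemma 3.1(a), and write $\mathcal A=\{C_1,\dots,C_m\}$, where $m\ge0$. Fix a component $K=H\alpha$ coming from a pair $(H,\chi)$.

*Step 1. We may assume that each $\mathrm{lk}(K,C_j)$ is zero or exceeds $2m$ in absolute value.*

As a cycle, $K=\sum_{h\in H}\chi(h)\,h\alpha$. Suppose $\mathrm{lk}(K,C_j)\ne0$. Then every $h\in H$ preserving $C_j$ acts on its orientation by $\chi(h)$. Insert into $\alpha$ a loop that winds $N$ times around $C_j$. This changes $\mathrm{lk}(K,C_j)$ by $N\,|H\cap\mathrm{Stab}(C_j)|$. It does not change the linking numbers with circles of $\mathcal A$ outside the $H$-orbit of $C_j$.

Do this, with $N$ large, once for each $H$-orbit with nonzero linking number. Then restore general position.

*Step 2. We add an invariant unlink that records the labels and orientations.*

Choose distinct integers $a_Z>2m$ for the components $Z\notin\mathcal A$, with $a_K$ divisible by all nonzero $\mathrm{lk}(K,C_j)$. In $\pi_1(S^3\setminus L)$ put
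$$w=\prod_{Z\notin\mathcal A}\mu_Z^{a_Z}\ \prod_{j=1}^m[\mu_K,\mu_{C_j}]^{\,j}.$$

This is a product of conjugates of elements $\mu_Z^{\pm1}$ with $Z\notin\mathcal A$. It is therefore represented by the boundary $J$ of a disc $D$ made of small meridian discs of these components, joined to a base point by thin bands. Such a disc lies arbitrarily near a tree, and a generic choice of tree lies in $U$ and embeds in $U/F$. So we may assume that the discs $fD$, for $f\in F$, are pairwise disjoint and miss $\mathcal A$.

Thus $FJ$ is an unlink, and so is each $FJ\cup C_j$. We have
$$\mathrm{lk}(J,Z)=a_Z,\qquad \mathrm{lk}(J,C_j)=0,\qquad \bar\mu(K,C_j,J)\equiv j\pmod{d_j},$$
where $d_j=\gcd(a_K,\mathrm{lk}(K,C_j))>2m$. These invariants show that no sphere in the complement of $L\cup FJ$ separates $J$ from a component of $L$. Since $fJ$ links $fK$, the link $L\cup FJ$ is nonsplit.

Let $\phi$ be an orientation-preserving symmetry of $L$ that permutes the oriented knots $fJ$. We claim that $\phi$ induces an element of $G$. After composing with an element of $F$, assume that $\phi$ preserves $J$ and its orientation. The numbers $a_Z$ force $\phi$ to preserve each $Z\notin\mathcal A$ and its orientation. If $\phi(C_j)=eC_i$ with $e=\pm1$, then $d_i=d_j$ and $j\equiv ei\pmod{d_j}$. Since $d_j>2m$, this gives $i=j$ and $e=1$. The claim follows.

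*Step 3. We replace the unlink by knot exteriors.*

There are infinitely many noninvertible hyperbolic knots, for example Trotter's pretzel knots [T]. Choose one, $\kappa$, whose exterior is not a JSJ piece of $L\cup FJ$. Replace a neighbourhood of each $fJ$, equivariantly, by the exterior of $\kappa$, exchanging meridian and longitude.

Because $FJ$ is an unlink, the resulting manifold is $S^3$. Let $L'$ be the image of $L$. Each $C_j$ stays unknotted, because $FJ\cup C_j$ is an unlink. By (F1), $L'$ is nonsplit. The group $F$ still acts, so $G\le\Sigma^+(L')$.

Conversely, an orientation-preserving symmetry of $L'$ can be isotoped to permute the copies of the exterior of $\kappa$. It matches their chosen frames, since $\kappa$ is noninvertible. It therefore gives a symmetry $\phi$ as in Step 2. Hence $\Sigma^+(L')=G$. ∎

### Rigid data

**Proposition 5.2.** Let $C=C_1\cup\dots\cup C_n$ be a link of great circles whose stabilizer $F$ in $SO(4)$ is finite. Suppose each $C_i$ is the axis of some $\rho_i\ne1$ in $F$. Then $C$ is hyperbolic, and $F$ induces all of $\Sigma^+(C)$.

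*Proof.* Disjoint great circles have linking number $\pm1$, so $C$ is nonsplit.

*The exterior is not Seifert.* Otherwise, by Lemma 2.1, orient $C$ so that all linking numbers are equal. Each $\rho_i$ preserves the orientation of $C_i$, so it permutes the oriented components.

Let $\omega_i\in\Lambda^2\mathbb R^4$ be the unit bivector of $C_i$, and put $\omega=\sum\omega_i$. Every $\rho_i$ fixes $\omega$. The sign of $\omega_i\wedge\omega_j$ is $\mathrm{lk}(C_i,C_j)$, so $\omega\wedge\omega\neq0$ if $n\geq2$. In all cases $\omega\ne0$.

A nonzero self-dual or anti-self-dual part of $\omega$ defines an orthogonal complex structure that commutes with every $\rho_i$. The fixed planes of the $\rho_i$ are then complex lines. So all unit complex scalars preserve $C$, which contradicts the finiteness of $F$.

*There is no JSJ torus.* Fix $i$. Every other component crosses each great hemisphere bounded by $C_i$ once, transversely. So the other components form a closed pure braid with axis $C_i$; this is Walsh's fibration [Wa].

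A JSJ torus $T$ can be isotoped to be transverse to the fibres. It then meets a fibre in curves that each enclose at least two punctures, and the monodromy permutes these curves cyclically. Since the braid is pure, the curves enclose the same punctures and are nested. The monodromy preserves the nesting order, so there is only one curve. We conclude:

> The side of $T$ not containing $C_i$ is a solid torus. It contains at least two components, and its core links $C_i$ once.

This holds for every $i$, so both sides of $T$ contain at least two components.

Suppose JSJ tori exist, and choose them $F$-invariant by (F5). Take a leaf piece of the JSJ tree, bounded by the JSJ torus $T$. It is adjacent to at least two components, say $C_1$ and $C_2$. Let $V$ be the solid torus on the other side of $T$.

Both $\rho_1$ and $\rho_2$ preserve the leaf piece, and hence preserve $V$. Each acts on $H_1(T)$ by $\pm I$. The sign is $+$, because the core of $V$ links $C_1$ and $C_2$. A finite group acting faithfully on a torus and trivially on its homology is abelian. So $\rho_2$ commutes with $\rho_1$ and preserves $C_1$.

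The group $\langle\rho_2\rangle$, of order $q\ge2$, acts freely on $C_1$ and on $V$. The quotient $S^3/\langle\rho_2\rangle$ is a 3-sphere, and the image of $V$ is a solid torus. The preimage of its core is a core $k$ of $V$. Both $k$ and $C_1$ are full preimages of knots in the quotient, so lifting a Seifert surface shows that $q$ divides $\mathrm{lk}(k,C_1)$. But this linking number is $\pm1$, a contradiction. Hence $C$ is hyperbolic.

*There is no extra symmetry.* By (F3), give the exterior an $F$-invariant hyperbolic metric. Let $F'\ge F$ be the finite group of orientation-preserving isometries that take frames to frames. It induces $\Sigma^+(C)$.

By (F3) again, $F'$ acts on $(S^3,C)$ extending the given action of $F$, and $\psi F'\psi^{-1}<SO(4)$ for some diffeomorphism $\psi$. By (F4), after composing $\psi$ with an orthogonal map, we may assume that $\psi$ commutes with every element of $F$. Then $\psi$ preserves each axis $C_i$. So $\psi F'\psi^{-1}$ preserves $C$ and lies in $F$. Comparing orders gives $F'=F$. ∎

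### Substitution

A *buffer* is a hyperbolic two-bridge link with two components, nonzero linking number, and no orientation-reversing symmetry. Its components are unknots, and a half-turn reverses both. Since the linking number is nonzero, its rooted group is $R_1$.

The two-bridge links $\mathfrak b(p,3)$ with $p=14,26,38,\dots$ are buffers; see [BZ, Chapter 12] and [Me]. Their linking numbers are unbounded, so they have infinitely many different exteriors.

**Lemma 5.3.** Let $L$ be a nonsplit link with a hyperbolic JSJ piece, and let $O$ be a set of its components. Let $A\cup Q$ be a nonsplit link with $A$ unknotted, and let $P$ be its rooted group with root $A$. Then $\Sigma^+(L)\circ_OP=\Sigma^+(L')$ for a nonsplit link $L'$ with a hyperbolic JSJ piece.

*Proof.* Choose two buffers whose exteriors $W_1,W_2$ differ from each other and from all JSJ pieces of $L$ and $A\cup Q$. At each component in $O$, perform three successive untwisted satellite operations. The patterns are the first buffer, the second buffer, and $Q$ in the exterior of $A$. The resulting link $L'$ is nonsplit by (F1).

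After an isotopy, an orientation-preserving symmetry of $L'$ permutes the copies of $W_1$ and permutes the copies of $W_2$. It therefore preserves the exterior of $L$ and permutes the innermost solid tori. This gives $g\in\Sigma^+(L)$ with $gO=O$, and elements $p_x\in P$. Since the buffers have rooted group $R_1$, the root sign of $p_x$ is $\epsilon_x(g)$.

Conversely, representatives of any such $g$ and $p_x$ can be glued across the buffers. ∎

### Proof of Theorem 1

Section 4 proves (1)⇒(2), and (3)⇒(1) is immediate.

For (2)⇒(3), Propositions 5.1 and 5.2 realize the spherical groups. Proposition 5.1 realizes the rooted spherical groups with unknotted root. The group $R_k$ is realized by $k+1$ Hopf fibres. Lemma 5.3 now realizes every constructible group as $\Sigma^+(L)$ with $L$ nonsplit.

Apply the lemma once more, with $A\cup Q$ the Hopf link and $O$ the set of all components. This does not change $\Sigma^+$. Every component is now a cusp of a copy of $W_2$, so the link is prime. An orientation-reversing symmetry would induce one of a buffer, so $\Sigma=\Sigma^+$.

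Finally, let $L$ be the split union of $k_i$ copies of $L_i$, where the $L_i$ are pairwise nonisotopic nonsplit links. Symmetries permute these summands. Conversely, isotopic summands can be exchanged, and an orientation-preserving symmetry of a summand can be isotoped to have support in a ball. So
$$\Sigma^+(L)=\prod_i\Sigma^+(L_i)\wr S_{k_i}.$$
Using different buffers, any finite list of constructible groups can be realized by pairwise nonisotopic links. ∎

## 6. Two components: proof of Theorem 2

Let $\tau$ be the transposition, and define a character of $\Gamma_2$ by $\delta=\epsilon_1\epsilon_2\,\mathrm{sgn}\,\pi$. The six classes not realized in [CCMP] are listed below, with generators as in [L, §4].

| | Group | Equations, up to relabelling |
|---|---|---|
| 1 | $\langle(1,(-1,1)\tau)\rangle$ | $\epsilon_0=\delta=1$ |
| 2 | $\langle(-1,(-1,1)),\ (1,(-1,1)\tau)\rangle$ | $\epsilon_0=\delta$ |
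| 3 | $\Gamma_2$ | none |
| 4 | $\langle(1,(-1,1)),\ (-1,(1,1))\rangle$ | $\pi=1,\ \epsilon_2=1$ |
| 5 | $\langle(1,(1,-1)),\ (-1,(-1,1))\rangle$ | $\pi=1,\ \epsilon_2=\epsilon_0$ |
| 6 | $\{\pm1\}^3$ | $\pi=1$ |

Every subgroup of $\Gamma_1$ is $\Sigma(\kappa)$ for some hyperbolic knot $\kappa$ [HTW].

**Groups 1–3.** The triple linking number of the Borromean rings is $\pm1$. It is alternating in the components and does not depend on the orientation of $S^3$. So a symmetry preserving the third ring has $\epsilon_3=\delta$.

All 16 such elements occur. With the rings drawn in the coordinate planes, the three coordinate reflections generate the eight elements with $\pi=1$. There is also a symmetry exchanging the first two rings.

Let $BD(\kappa)$ be the untwisted Bing double of a hyperbolic knot $\kappa$. Its JSJ pieces are the Borromean exterior and the exterior of $\kappa$, so it is prime and nonsplit by (F1). The longitude of $\kappa$ is glued to the meridian of the third ring, on which a symmetry acts by $\epsilon_0\epsilon_3=\epsilon_0\delta$. Restricting and gluing gives
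$$\Sigma(BD(\kappa))=\{\gamma\in\Gamma_2:(\epsilon_0,\epsilon_0\delta)\in\Sigma(\kappa)\}.$$
Taking $\Sigma(\kappa)$ to be $1$, $\langle(-1,1)\rangle$ and $\Gamma_1$ gives groups 1, 2 and 3.

**Groups 4–6.** Start with the Bing double of the figure-eight knot, whose group is $\Gamma_2$. Form the connected sum of its second component with a hyperbolic knot $\kappa$. Then replace that component by its untwisted satellite with pattern $\mathfrak b(10,3)$.

The link $\mathfrak b(10,3)$ is hyperbolic, with linking number $\pm3$. It is amphichiral because $3^2\equiv-1\pmod{10}$. Like every two-bridge link, it is invertible and its components can be exchanged. So its component-preserving symmetries induce exactly the elements with $\epsilon_0\epsilon_1\epsilon_2=1$, as for the Hopf link. The last satellite operation therefore imposes no new condition on signs.

The resulting link $L$ has five JSJ pieces: a composing space, and the exteriors of the Borromean rings, the figure-eight knot, $\kappa$ and $\mathfrak b(10,3)$. Its two components are cusps of nondiffeomorphic hyperbolic pieces. So $L$ is prime and nonsplit, and every symmetry preserves each component and, up to isotopy, each piece.

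The composing space admits all four pairs of signs $(\epsilon_0,\epsilon_2)$, acting by the same sign $\epsilon_2$ on both summands. Hence
$$\Sigma(L)=\{\gamma\in\Gamma_2:\pi=1,\ (\epsilon_0,\epsilon_2)\in\Sigma(\kappa)\}.$$
Taking $\Sigma(\kappa)$ to be $\langle(-1,1)\rangle$, $\langle(-1,-1)\rangle$ and $\Gamma_1$ gives groups 4, 5 and 6. Together with the 21 examples of [CCMP], this proves Theorem 2. ∎

## 7. Proof of Theorem 3

Suppose $n\ge3$ and $S(L)$ is primitive. If $L$ is split, its nonsplit summands form a block system, so they are knots. Then $\Sigma^+(L)$ is $S_n$ or $B_n$.

If $L$ is nonsplit, the piece $M_0$ of Section 4 has at least two children. Their branches form a block system, so each branch contains one component. By transitivity, formula (1) becomes
$$\Sigma^+(L)=G_{M_0}\circ_XP,\qquad P\le\{\pm1\}\times\{\pm1\},\tag{2}$$
where $X$ is the set of all $n$ children. By Lemma 4.1, $G_{M_0}$ is $S_n$, $\pm S_n$, or spherical.

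**(a)** Suppose $G=S(L)\ne S_n$. Then $G$ is the permutation group induced by a finite $F<SO(4)$ on an invariant link. By Lemma 3.1(c), its point stabilizers have abelian subgroups of index at most 2.

The image of $F$ in $SO(4)/\{\pm I\}=SO(3)\times SO(3)$ is a subdirect product of two finite rotation groups. So every noncentral chief factor of $F$, with its induced automorphism group, is a chief factor of a cyclic group, a dihedral group, $A_4$, $S_4$ or $A_5$. Hence a minimal normal subgroup $N$ of $G$ is one of the following:

- $\mathbb Z/p$, on which $G$ acts through $\{\pm1\}$;
- $(\mathbb Z/2)^2$;
- $A_5$, on which $G$ acts by inner automorphisms.

If $N$ is abelian, it is regular and self-centralizing. Then $G$ is cyclic or dihedral of prime degree, or is $A_4$ or $S_4$ on four points.

If $N=A_5$, then $G=N\times C_G(N)$. A nontrivial $C_G(N)$ would be transitive. A point stabilizer would then map onto $A_5$, which is impossible. So $G=A_5$. Its maximal subgroup $A_4$ has no abelian subgroup of index at most 2, which leaves the actions on 6 and 10 points.

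Conversely, $S_n$ is constructible. Each other listed group is a finite subgroup $F$ of $SO(3)<SO(4)$ whose point stabilizer is cyclic or is generated by two simple involutions. So it comes from a flexible datum with one pair.

**(b)** By (a), $A_n$ on $n$ points does not occur for $n\ge5$. For $n\le4$, a subgroup of $S_n$ is either one of the Young subgroups $S_3,S_4\le S_4$, or has cyclic point stabilizers. In the second case, embed it in $SO(3)$ and use one cyclic pair for each orbit.

**(c)** The case $n=1$ is classical, and $n=2$ is Theorem 2. Suppose $n\ge3$ and $\Sigma^+(L)=W(D_n)$. Then $S(L)=S_n$ is primitive, and $\mathrm{Inv}(L)$ has order $2^{n-1}$, which is not $1$, $2$ or $2^n$.

So $L$ is nonsplit. In (2), each of the four groups $P\neq R_1$ makes $\mathrm{Inv}(L)$ trivial or all of $\{\pm1\}^n$. Hence $P=R_1$ and $W(D_n)=G_{M_0}$. This group is not $S_n$ or $\pm S_n$, so it is spherical.

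By Lemma 3.1(c), an element of a spherical group that fixes a point and reverses it is an involution. But $W(D_n)$ contains the element $1\mapsto-1$, $2\mapsto3$, $3\mapsto-2$, which has order 4. This is a contradiction. ∎

## 8. Proof of Theorem 4

Call $G\cap\{\pm1\}^X$ the *pure part* of $G\le B_X$. For a rooted group, count the root as a point. Call a binary vector space *good* if it is the cycle space of a graph with no $K_4$ minor.

*The pure part of a spherical or rooted spherical group has order at most 4.* Let a finite $F<SO(4)$ preserve every component of a link. We may assume that two components have distinct nontrivial orientation characters $\chi,\chi'$, since otherwise the image of $F$ has order at most 2.

By Lemma 3.1(c), every element outside $N=\ker\chi\cap\ker\chi'$ is an involution. Each such element therefore inverts $N$ by conjugation. There are $a,b$ with $a$, $b$ and $ab$ all outside $N$, so every element of $N$ equals its inverse. Thus $F$ is an elementary abelian 2-group and is diagonalizable. Its order is at most 8. If the order is 8, it contains $-I$, which has no fixed point and so reverses no component. The bound follows.

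*Necessity.* A binary space of dimension at most 2 is the cycle space of a graph of cycle rank at most 2, so it is good. This covers the pure parts of spherical groups, rooted spherical groups and the $R_k$.

The pure part of $G\circ_OP$ is built from those of $G$ and $P$ by performing the operation
$$V_1,V_2\ \longmapsto\ \{(u,v):(u,e)\in V_1\text{ and }(e,v)\in V_2\text{ for some }e\}$$
once at each point of $O$. Suppose $V_1,V_2$ are cycle spaces. If neither distinguished edge is a loop, the result is the cycle space of the graph obtained by identifying these two edges and deleting them. If one is a loop, delete it, contract the other, and take the disjoint union.

Neither operation creates a $K_4$ minor, since $K_4$ is 3-connected. Direct products correspond to disjoint unions. By Theorem 1, every $\mathrm{Inv}(L)$ is good.

*Sufficiency.* A cycle space is the direct product of the cycle spaces of the blocks of the graph. A block with no $K_4$ minor is a bridge, or is obtained from a loop by subdividing edges and doubling non-loop edges [D].

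A bridge and a loop give the two subgroups of $B_1$. Subdividing an edge substitutes the rooted group $\{\pm(1,1,1)\}$, which is induced by complex conjugation on three real Hopf fibres. Doubling an edge substitutes $\{(e_1e_2,e_1,e_2)\}$, which is induced by the coordinate half-turns on the Borromean rings. Both groups are rooted spherical by Lemma 3.1(d). Theorem 1 now realizes every good space. ∎
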